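\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\title{Conformal string graphs do not embed into random planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conformal string metric is the shortest-path metric of a vertex-weighted intersection graph of curves in the plane. Lee (2016) asked whether all such metrics admit random non-contracting embeddings into planar graphs with bounded expected stretch. For unit weights the answer is yes, even without randomness, by theorems of Davies and of Chang, Conroy, Tan, and Zheng (2025).

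We show that the answer to Lee's question is no. Some vertex-weighted intersection graphs of $n$ axis-parallel segments require expected stretch $\Omega(\sqrt{\log n/\log\log n})$, and this remains true when planar graphs are replaced by any proper minor-closed family. Deterministic embeddings into planar graphs can require distortion $\Omega(\sqrt n)$. In the other direction, every conformal string metric embeds into random planar graphs with expected stretch $O(\log n/\log\log n)$, which is impossible for general metrics.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph with vertex weights $\omega:V\to[0,\infty)$. Give the edge $\{u,v\}$ length $\frac12(\omega(u)+\omega(v))$, and write $\dist_\omega$ for the resulting path distance. Following Lee \cite{Lee17}, we call $(G,\omega)$ a \emph{conformal graph}. It is a \emph{conformal string graph} if $G$ is the intersection graph of a family of curves in the plane. These metrics are dual to vertex-capacitated flows, and they are the main tool in Lee's proof that string graphs with $m$ edges have balanced separators of size $O(\sqrt m)$.

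That proof shows that conformal string metrics can be randomly decomposed as well as planar metrics can. Lee proposed a structural explanation, which we now recall.

Let $\cH$ be a family of finite graphs. A \emph{random $D$-embedding} of a finite pseudo-metric space $(X,d)$ into $\cH$ consists of a random graph $H\in\cH$ with non-negative edge lengths and a random map $F:X\to V_H$ such that, for all $x,y\in X$,
\[
\dist_H(F(x),F(y))\ge d(x,y)\ \text{ almost surely},
\qquad
\E\big[\dist_H(F(x),F(y))\big]\le D\cdot d(x,y).
\]
The graph $H$ may be arbitrarily large.

\begin{question}[{\cite[Section 5.3]{Lee17}}]\label{q:lee}
Is there a constant $D$ such that every conformal string graph has a random $D$-embedding into planar graphs?
\end{question}

Davies \cite{Dav25} and, independently, Chang, Conroy, Tan, and Zheng \cite{CCTZ25} proved a strong form of this statement for unit weights.

\begin{theorem}[\cite{Dav25,CCTZ25}]\label{thm:unweighted}
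There is a constant $c_0$ with the following property. For every connected unweighted string graph $S$, there is an edge-weighted planar graph $Q$ with $V_S\subseteq V_Q$ such that $\dist_S\le\dist_Q\le c_0\dist_S$ on $V_S$.
\end{theorem}

Question~\ref{q:lee} gained further interest from the recent proof that planar metrics embed into $L^1$ with constant distortion \cite{OAI26}. A positive answer would have transferred that theorem to all conformal string graphs.

We answer the question in the negative, and we show that no proper minor-closed family can take the place of the planar graphs. For an integer $\delta\ge1$, call $\cH$ \emph{$\delta$-sparse} if every simple minor $M$ of a graph in $\cH$ has at most $\delta|V_M|$ edges. Planar graphs are $3$-sparse, and $K_h$-minor-free graphs are $O(h\sqrt{\log h})$-sparse \cite{Kos84,Tho84}.

\begin{theorem}\label{thm:main}
For every large $n$ there is a conformal string graph $(G,\omega)$ on at most $n$ vertices such that, for every $\delta$, every random $D$-embedding of $(V_G,\dist_\omega)$ into a $\delta$-sparse family satisfies
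\[
D\gtrsim\sqrt{\frac{\log n}{\delta\log\log n}}\,.
\]
The graph $G$ is a triangle-free intersection graph of axis-parallel segments, and its weights are integers between $1$ and $n$.
\end{theorem}

Lee noted that his question extends to region intersection graphs over $K_h$-minor-free graphs. For $h\ge5$ these include all string graphs, so Theorem~\ref{thm:main} settles that version as well.

The obstruction persists in spaces of bounded dimension. Recall that the \emph{doubling constant} of a metric space is the least $\Lambda$ such that every ball is covered by $\Lambda$ balls of half its radius.

\begin{theorem}\label{thm:doubling}
For every large $n$ there is a conformal string graph on at most $n$ vertices containing a set $X$ of doubling constant $O(1)$ such that every random $D$-embedding of $(X,\dist_\omega)$ into a $\delta$-sparse family satisfies $D\gtrsim(\delta^{-4}\log n)^{1/3}$.
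\end{theorem}

Without randomness, the contrast with Theorem~\ref{thm:unweighted} is much larger.

\begin{theorem}\label{thm:det}
For every large $n$ there is a conformal string graph on at most $n$ vertices, all but one of weight $1$, for which every deterministic $D$-embedding into a planar graph has $D\gtrsim\sqrt n$.
\end{theorem}

Every $n$-point metric has a random $O(\log n)$-embedding into trees \cite{FRT04}. For general metrics this cannot be improved by allowing planar targets \cite{CG04}. For conformal string graphs it can.

\begin{theorem}\label{thm:upper}
Every conformal string graph on $n\ge3$ vertices has a random $D$-embedding into planar graphs with $D\lesssim\log n/\log\log n$.
\end{theorem}

We do not close the gap between Theorems~\ref{thm:main} and~\ref{thm:upper}. Nor do we decide Lee's second question, whether conformal string metrics embed into $L^1$ with constant distortion. See Section~\ref{sec:discussion}.

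\subsection{Earlier lower bounds, and an outline}

Gupta, Newman, Rabinovich, and Sinclair \cite{GNRS04} proved a logarithmic lower bound for embedding series-parallel graphs into random trees. Carroll and Goel \cite{CG04} and Chakrabarti, Jaffe, Lee, and Vincent \cite{CJLV08} extended it to minor-closed families. These arguments recursively replace each edge by a copy of a fixed gadget, which requires the source family to be closed under $2$-sums. As Lee pointed out, string graphs are not.

We borrow two ideas from that line of work. If no edge is stretched much, then well-separated connected sets have disjoint images and so form a minor of the target (see also \cite{RR98}). And the long edges forced at different scales contribute additively to the expected stretch.

Our hard space is the product of a path and an ultrametric: a bundle of long parallel rows, crossed by heavy transversal strings of many different weights. By Theorem~\ref{thm:unweighted}, such a space is coarsely planar at each single scale, so the loss at one scale is small and has to be measured precisely.

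Consider many rows at mutual distance $r$. In a random $D$-embedding, each column supplies paths of length $O(Dr)$ between these rows. Such a path is too short to meet more than $O(D)$ of the rows whose edges are all short. It therefore typically avoids a few randomly chosen ones. Columns spaced about $Dr$ apart then produce a dense bipartite minor. To prevent this, the embedding must stretch an edge to length about $r$ in a constant fraction of all row segments of length $O(\delta Dr)$. This adds $\Omega(1/(\delta D))$ to the average stretch. With $L$ scales we obtain $D\gtrsim L/(\delta D)$.

For Theorem~\ref{thm:upper} we use a hierarchical random partition in the style of Bartal \cite{Bar96}, with a large ratio $B$ between consecutive scales. Joining the children of a cluster by a star would lose a factor of $B$ at each scale. We join them by a planar graph from Theorem~\ref{thm:unweighted} instead, and each edge then pays the factor $B$ only once.

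\subsection{Preliminaries}

We write $[m]=\{1,\dots,m\}$, and $A\lesssim B$ means $A\le CB$ for a universal constant $C$. String graphs are exactly the intersection graphs of connected vertex sets in planar graphs \cite{Lee17}. In particular, induced subgraphs of string graphs are string graphs, and so are intersection graphs of connected unions of strings.

In every target graph $H$ we fix one shortest path between each pair of vertices at finite distance, and call it \emph{the} shortest path between them.

\section{Paths times ultrametrics}\label{sec:lower}

\subsection{The construction}

Fix integers $b\ge4$ and $L\ge1$, and set $N=72L2^L$. For distinct $a,a'\in[b]^L$ define $u(a,a')=2^j$, where $j$ is the largest coordinate in which $a$ and $a'$ differ. Set $u(a,a)=0$. Then $u$ is an ultrametric. Define
\[
X_{b,L}=\{0,1,\dots,N\}\times[b]^L,
\qquad
d\big((i,a),(i',a')\big)=|i-i'|+u(a,a').
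\]
We call $a$ the \emph{row} and $i$ the \emph{column} of the point $(i,a)$. A \emph{link} is a pair $\{(i,a),(i+1,a)\}$. For $0\le j\le L$, a \emph{$j$-block} is the set of all rows with prescribed coordinates $j+1,\dots,L$. Rows in one $j$-block are at distance at most $2^j$, and rows in different $j$-blocks are at distance at least $2^{j+1}$.

\begin{lemma}\label{lem:realize}
The space $X_{b,L}$ is isometric to a subset of a conformal graph $(G,\omega)$, where $G$ is a triangle-free intersection graph of at most $2(N+1)b^L$ axis-parallel segments and $\omega$ takes values in $[2^L]$.
\end{lemma}

\begin{proof}
Assign distinct heights $y_a$ to the rows in lexicographic order, with coordinate $L$ most significant. The rows of any block are then consecutive. Represent $(i,a)$ by the horizontal segment $[i,i+1]\times\{y_a\}$, with weight $1$. For each column $i$, each $j\in[L]$, and each $j$-block, add a vertical segment of weight $2^j-1$ at abscissa $i+j/(L+1)$, running from the lowest row of the block to the highest.

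The vertical segments are pairwise disjoint, and there are at most $b^L$ of them per column. Each meets exactly the horizontal segments $(i,a)$ with $i$ its column and $a$ in its block, and these are pairwise disjoint. The horizontal segments induce a disjoint union of paths. Hence $G$ is triangle-free.

A step along a row has length $1$. A passage from $(i,a)$ to $(i,a')$ through the vertical segment of a $j$-block has length $2^j\ge u(a,a')$. The triangle inequality for $d$ gives $\dist_\omega\ge d$ on $X_{b,L}$. Equality is attained by walking along a row and then using at most one vertical segment.
\end{proof}

\subsection{Long links at one scale}

Fix a random $D$-embedding $(H,F)$ of $X_{b,L}$ into a $\delta$-sparse family, where $D$ is a positive integer. Let $\{x,y\}$ be a uniformly random link, independent of the embedding, and put
\[
\xi=\dist_H(F(x),F(y)).
\]
Thus $\E[\xi]\le D$. The next lemma is the core of the argument. Theorem~\ref{thm:main} needs only the case $k=1$.

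\begin{lemma}\label{lem:scale}
Suppose that $k$ is a positive integer and
\begin{equation}\label{eq:hyp}
\delta D\le L,\qquad (b/2)^k\ge2^{14}\delta^3D.
\end{equation}
Then for every integer $j$ with $k\le j\le L$,
\[
\Pr\big[\xi>2^{j-k}\big]\ge\frac{1}{576\,\delta D\,2^j}\,.
\]
\end{lemma}

\begin{proof}
Set
\[
r=2^j,\qquad\rho=2^{j-k+1},\qquad m=8\delta,\qquad R=4Dr,\qquad\lambda=9Dr.
\]
By \eqref{eq:hyp} we have $m\lambda=72\delta Dr\le N$. Fix a $j$-block $A$ and a \emph{window} of columns $\{i_0,\dots,i_0+m\lambda\}$. The block $A$ is the union of $b^k$ equal-sized $(j-k)$-blocks, which we call \emph{cells}. Any two rows of $A$ are at distance at most $r$, and rows in different cells are at distance at least $\rho$.

Call a row $a\in A$ \emph{intact} if each of its $m\lambda$ links in the window has image distance at most $\rho/2$. The \emph{trace} $T(a)\subseteq V_H$ is the set of vertices on the shortest paths joining the images of the ends of these links. Every trace is connected. If $a$ is intact, each vertex of $T(a)$ is within $\rho/4$ of the image of a point of row $a$. Since $F$ is non-contracting, rows $a,a'$ in different cells satisfy
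\begin{align}
\dist_H(T(a),T(a'))&\ge\rho/2&&\text{if $a$ and $a'$ are intact,}\label{eq:traces}\\
F(i,a')&\notin T(a)&&\text{for every column $i$, if $a$ is intact.}\label{eq:center}
\end{align}

Choose rows $a_0,a_1,\dots,a_m\in A$ uniformly and independently, and independently of $(H,F)$. For $p,q\in[m]$, let
\[
z_p=F(i_0+p\lambda,a_0),
\]
and let $\pi_{pq}$ be the shortest path from $z_p$ to $F(i_0+p\lambda,a_q)$. Call $\pi_{pq}$ \emph{short} if its length is at most $R$. Call $(p,q)$ \emph{good} if $\pi_{pq}$ is short and $a_q$ is intact. Let $Y$ be the number of good pairs.

Let $\cE$ be the event that at least one of the following occurs:
\begin{enumerate}
\item[(a)] two of $a_0,\dots,a_m$ lie in the same cell;
\item[(b)] for some $p,q,q'\in[m]$ with $q\ne q'$, the path $\pi_{pq}$ is short, the row $a_{q'}$ is intact, and $\pi_{pq}$ meets $T(a_{q'})$.
\end{enumerate}

\begin{claim}\label{claim:rare}
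$\Pr[\cE]\le1/4$.
\end{claim}

The probability of (a) is at most $\binom{m+1}{2}b^{-k}\le m^2b^{-k}$. For (b), fix $p,q,q'$ and condition on $(H,F)$, $a_0$, and $a_q$. This determines $\pi_{pq}$, all traces, and the set of intact rows, while $a_{q'}$ remains uniform. By \eqref{eq:traces}, a path of length at most $R$ meets traces of intact rows from at most
\[
\frac{2R}{\rho}+1=4D2^k+1\le5D2^k
\]
different cells. So (b) occurs for this triple with probability at most $5D2^kb^{-k}$. A union bound and \eqref{eq:hyp} give
\[
\Pr[\cE]\le6m^3D(2/b)^k=3072\,\delta^3D(2/b)^k\le\tfrac14 ,
\]
which proves the claim.

\begin{claim}\label{claim:minor}
If $\cE$ does not occur, then $Y\le m^2/4$.
\end{claim}

For a good pair $(p,q)$, the path $\pi_{pq}$ ends in $T(a_q)$, and by \eqref{eq:center} it starts outside $T(a_q)$. Let $\pi'_{pq}$ be its initial part, up to but excluding its first vertex in $T(a_q)$. Define
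\[
Z_p=\{z_p\}\cup\bigcup_{q\,:\,(p,q)\text{ good}}V(\pi'_{pq}).
\]
The set $Z_p$ is connected, and $H$ has an edge between $Z_p$ and $T(a_q)$ whenever $(p,q)$ is good.

We check that the sets $Z_1,\dots,Z_m$ and the traces of the intact rows among $a_1,\dots,a_m$ are pairwise disjoint.
\begin{itemize}
\item Two such traces are disjoint by \eqref{eq:traces}, since (a) fails.
\item Each $Z_p$ lies within distance $R$ of $z_p$, and $\dist_H(z_p,z_{p'})\ge\lambda>2R$ for $p\ne p'$. So $Z_p\cap Z_{p'}=\emptyset$.
\item Let $a_{q'}$ be intact. Then $T(a_{q'})$ misses $z_p$ by \eqref{eq:center}. If $(p,q)$ is good, then $T(a_{q'})$ misses $\pi'_{pq}$: by construction when $q=q'$, and because (b) fails when $q\ne q'$.
\end{itemize}
Contracting these sets exhibits a simple minor of $H$ with at most $2m$ vertices and at least $Y$ edges. Hence $Y\le2m\delta=m^2/4$, which proves the claim.

\medskip
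Since $Y\le m^2$ always, the two claims give $\E[Y]\le m^2/2$. On the other hand, $\pi_{pq}$ has expected length at most $Dr$, so by Markov's inequality it is short with probability at least $3/4$. Therefore
\[
\E[Y]\ge m^2\left(\tfrac34-\Pr[a_1\text{ is not intact}]\right).
\]
It follows that a uniform row of $A$ fails to be intact with probability at least $1/4$.

Averaging over $A$, a uniform row of $[b]^L$ has in expectation at least $1/4$ links in the window with image distance exceeding $\rho/2=2^{j-k}$. There are $\lfloor N/(m\lambda)\rfloor\ge N/(2m\lambda)$ windows that pairwise share no link, and each row has $N$ links. Thus
\[
\Pr\big[\xi>2^{j-k}\big]\ge\frac1{8m\lambda}=\frac1{576\,\delta D\,2^j}\,.\qedhere
\]
\end{proof}

\subsection{Summing over the scales}

\begin{corollary}\label{cor:sum}
If \eqref{eq:hyp} holds, then $1152\cdot2^k\delta D^2\ge L-k+1$.
\end{corollary}

\begin{proof}
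We may assume $k\le L$. Summing a geometric series shows that every $t\ge0$ satisfies
$t\ge\sum_{j=k}^L2^{j-k-1}\mathbf 1_{\{t>2^{j-k}\}}$. By Lemma~\ref{lem:scale},
\[
D\ge\E[\xi]\ge\sum_{j=k}^L\frac{2^{j-k-1}}{576\,\delta D\,2^j}=\frac{L-k+1}{1152\cdot2^k\delta D}\,.\qedhere
\]
\end{proof}

In the next two proofs we take $D$ to be an integer. Since $D\ge1$, rounding up loses a factor of at most $2$. An embedding of the conformal graph of Lemma~\ref{lem:realize} restricts to an embedding of $X_{b,L}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $b=2^{15}L^3$ and $k=1$. If $\delta D\le L$, then \eqref{eq:hyp} holds, and Corollary~\ref{cor:sum} gives $2304\,\delta D^2\ge L$. If $\delta D>L$, the same inequality is immediate. Hence $D\ge\frac1{48}\sqrt{L/\delta}$.

Choose $L$ as large as possible subject to $2(N+1)b^L\le n$. The left side is $2^{O(L\log L)}$, so $L\gtrsim\log n/\log\log n$. The weights are at most $2^L\le n$.
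\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Take $b=4$. Every ball of $([4]^L,u)$ is a block, and for $j\ge1$ a $j$-block is the union of four $(j-1)$-blocks. So this ultrametric has bounded doubling constant, as does its product $X=X_{4,L}$ with a path.

Let $k$ be least with $2^k\ge2^{14}\delta^3D$, so that $k\le2^k\le2^{15}\delta^3D$. Either $L<\delta D$, or Corollary~\ref{cor:sum} gives $L\le k+1152\cdot2^k\delta D^2$. In both cases $L\lesssim\delta^4D^3$. The graph has $2^{O(L)}$ vertices, so we may take $L\gtrsim\log n$.
\end{proof}

\section{Deterministic embeddings}

We use the planar case of the van Kampen--Flores theorem (see \cite[Chapter 5]{Mat03}): under any continuous map from $K_5$ to the plane, some two edges without a common endpoint have intersecting images.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $k\ge2$ and $w=k+4$. Let $P$ be the planar graph on $[w]\times\{0,1,2\}$ in which each \emph{ring} $\{i\}\times\{0,1,2\}$ spans a triangle and $(i,a)$ is adjacent to $(i+1,a)$. Obtain $P'$ by replacing every edge of $P$ with a path of $k$ edges, and give all vertices of $P'$ weight $1$. Obtain $G$ by adding one vertex of weight $k-1$, adjacent to every vertex of the subdivided path through $(1,0),\dots,(w,0)$. Then $G$ has $O(k^2)$ vertices.

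To see that $G$ is a string graph, draw $P'$ in the plane. Represent each vertex of $P'$ by the union of its incident half-edges, and represent the new vertex by the drawing of that subdivided path.

Suppose that $F$ is a deterministic $D$-embedding into a planar graph $H$, with $D\le k/2$. Extend $F$ to the edges of $P'$ by shortest paths in $H$, each of length at most $D$. For a subgraph $A$ of $P$, let $T(A)$ be the vertex set of the image of its subdivision.

If $A,A'$ are vertex-disjoint subgraphs of $P$, their subdivisions are at distance at least $k$ in $G$. Indeed, a path between them either passes through the new vertex or visits two different vertices of $P$. Every vertex of $T(A)$ is within $D/2$ of the image of a vertex of the subdivision of $A$, so
\begin{equation}\label{eq:det}
\dist_H(T(A),T(A'))\ge k-D\ge k/2.
\end{equation}

Put $p=(1,0)$ and $q=(w,0)$. As $\dist_\omega(p,q)\le k$, the shortest path $\pi$ from $F(p)$ to $F(q)$ has length at most $k^2/2$. By \eqref{eq:det}, it meets the images of at most $k+1$ of the triangles spanned by rings. So it avoids the image of the triangle on some ring $i$ with $1<i<w$. Write $v_a=(i,a)$.

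Map the complete graph on $\{p,q,v_0,v_1,v_2\}$ into a plane drawing of $H$ as follows. Send $pq$ to $\pi$, and send $v_av_{a'}$ to the image of the corresponding edge of ring $i$. Send $pv_a$ to the image of the path $p,(1,a),(2,a),\dots,(i,a)$, and $qv_a$ to the image of the path $q,(w,a),(w-1,a),\dots,(i,a)$. When $a=0$, omit the repeated first vertex.

Two disjoint edges of this $K_5$, neither equal to $pq$, come from vertex-disjoint subgraphs of $P$, so their images are disjoint by \eqref{eq:det}. The edges disjoint from $pq$ are those of ring $i$, whose images avoid $\pi$. This contradicts the van Kampen--Flores theorem. Hence $D>k/2$, and we may take $k\gtrsim\sqrt n$.
\end{proof}

\section{Trees of planar pieces}\label{sec:upper}

Besides Theorem~\ref{thm:unweighted}, we need Lee's random separators, which are based on the method of Klein, Plotkin, and Rao \cite{KPR93}. We use only the following consequence of their construction.

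\begin{theorem}[{\cite[Sections 2.2 and 4]{Lee17}}]\label{thm:sep}
There is a constant $\alpha$ such that, for every conformal string graph $(G,\omega)$ and every $\Delta>0$, there is a random set $S\subseteq V_G$ with the following properties. Every component of $G-S$ has diameter at most $\Delta$ in $\dist_\omega$, and $\Pr[v\in S]\le\alpha\,\omega(v)/\Delta$ for every vertex $v$.
\end{theorem}

\subsection{One planar piece}

We need a version of Theorem~\ref{thm:unweighted} for weights that are bounded above. Davies \cite{Dav25} observes that such an extension holds; we include the short reduction.

\begin{lemma}\label{lem:piece}
Let $c=3c_0$ and $r>0$. If $(K,\omega)$ is a conformal string graph with $\omega\le r$, then there is an edge-weighted planar graph $Q$ with $V_K\subseteq V_Q$ such that, for all $x,y\in V_K$,
\[
\dist_\omega(x,y)\le\dist_Q(x,y)\le c\,(\dist_\omega(x,y)+r).
\]
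\end{lemma}

\begin{proof}
The ball $\{z:\dist_\omega(x,z)\le r\}$ is connected in $K$. Represent $x$ by the union of the strings in this ball, and let $S$ be the resulting unweighted string graph on $V_K$. Two vertices are adjacent in $S$ exactly when their balls intersect or are joined by an edge of $K$. Edges of $K$ have length at most $r$, so $\dist_\omega\le3r\dist_S$.

Conversely, follow a shortest $x$--$y$ path in $K$. From the current vertex, jump to the first later vertex at distance more than $r$, or to $y$ if there is none. Each jump is an edge of $S$, and each jump but the last advances by more than $r$. Hence $\dist_S(x,y)\le\dist_\omega(x,y)/r+1$. Now apply Theorem~\ref{thm:unweighted} to $S$ and multiply all edge lengths by $3r$.
\end{proof}

\subsection{Gluing the pieces}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We show that for every $B\ge2$ there is a random $D$-embedding into planar graphs with
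\begin{equation}\label{eq:upper}
D\lesssim B+\log_B(4n).
\end{equation}
The theorem follows by taking $B=2+\sqrt{\log n}$.

We may assume that all weights are positive. Indeed, the case $\omega\equiv0$ is trivial. Otherwise, contract each component of the subgraph induced by the zero-weight vertices. This preserves both the distances and the property of being a string graph. The remaining zero-weight vertices are pairwise non-adjacent, so giving them the smallest positive weight at most doubles each edge length.

\medskip\noindent\textbf{The partitions.}
For an integer $j$, let $G_j$ be the subgraph induced by the vertices of weight at most $B^j$. Let $d_j$ be its conformal distance, taken to be infinite between different components. Then $\dist_\omega\le d_j\le d_{j-1}$ wherever these are defined.

Let $\omega_j$ be obtained from $\omega$ by replacing all weights at most $B^j/(2n)$ with zero. Apply Theorem~\ref{thm:sep} to each component of $G_{j-1}$, with weights $\omega_j$ and $\Delta=B^j/2$, and let $S_j$ be the union of the separators. Let $\cP_j$ be the partition of $V_G$ into the components of $G_{j-1}-S_j$ and singletons. Restoring the small weights adds at most $B^j/2$ to the length of a simple path. Therefore:
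\begin{enumerate}
\item[(P1)] Every part of $\cP_j$ with more than one vertex lies in $G_{j-1}$ and has $d_{j-1}$-diameter at most $B^j$.
\item[(P2)] The ends of an edge of $G_{j-1}$ of length $\ell$ are separated by $\cP_j$ with probability at most $4\alpha\ell/B^j$. This probability is zero if $B^j\ge4n\ell$.
\end{enumerate}
For (P2), the ends are separated only if one of them lies in $S_j$, and their weights sum to $2\ell$.

Let $\cC_j$ be the common refinement of all $\cP_i$ with $i\ge j$, and call its parts \emph{level-$j$ clusters}. Almost surely $\cC_j=\{V_G\}$ for large $j$, and $\cC_j$ consists of singletons for very negative $j$. Fix an ordering of $V_G$, and call the first vertex of a cluster its \emph{leader}. Let $p_j(v)$ be the leader of the level-$j$ cluster containing $v$.

\medskip\noindent\textbf{The planar graph.}
Consider a level-$(j+1)$ cluster $C$ containing at least two level-$j$ clusters. By (P1), it lies in one component of $G_j$. Let $Q_C$ be a fresh copy of the planar graph given by Lemma~\ref{lem:piece} for that component, with $r=B^j$. The \emph{terminals} of the piece $Q_C$ are the leaders of the level-$j$ clusters in $C$. The leader of $C$ is one of them.

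Form $H$ from the disjoint union of the pieces by identifying terminals that are copies of the same vertex of $G$. No other vertices are identified. Every $v\in V_G$ is a terminal of some piece, and we let $F(v)$ be the corresponding vertex of $H$. We suppress $F$ from the notation.

Add the pieces in order of decreasing level. If a terminal of an earlier piece lies in $C$, then it leads a cluster containing $C$, so it is the leader of $C$. Thus each new piece meets the earlier ones in at most one vertex, and $H$ is planar.

Any path in $H$ between two terminals splits into subpaths, each joining two terminals within a single piece. By Lemma~\ref{lem:piece} and the triangle inequality, $F$ is non-contracting.

\medskip\noindent\textbf{The expected stretch.}
For each $v$ and $i$, the vertices $p_i(v)$ and $p_{i+1}(v)$ either coincide or are terminals of one piece and are at $d_i$-distance at most $B^{i+1}$. Lemma~\ref{lem:piece} gives
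\begin{equation}\label{eq:leader}
\dist_H(v,p_j(v))\le\sum_{i<j}2cB^{i+1}\le4cB^j.
\end{equation}

Let $\{x,y\}$ be an edge of $G$ of length $\ell$, and let $J$ be the largest $j$ for which $\cP_j$ separates $x$ from $y$. Then $x$ and $y$ share a level-$(J+1)$ cluster $C$. By (P1), both lie in $G_J$, and so $\ell\le B^J$. Using (P1) again, $d_J(p_J(x),p_J(y))\le3B^J$. These two leaders are terminals of $Q_C$, so their distance in $H$ is at most $4cB^J$. Together with \eqref{eq:leader}, this gives
\[
\dist_H(x,y)\le12cB^J.
\]

Let $j_0$ be least such that $x$ and $y$ both lie in $G_{j_0}$. Then $\ell\le B^{j_0}\le2B\ell$ and $J\ge j_0$. For $j>j_0$, the edge belongs to $G_{j-1}$, so (P2) gives $B^j\Pr[J=j]\le4\alpha\ell$. Moreover $\Pr[J=j]=0$ unless $B^j<4n\ell$, which holds for at most $\log_B(4n)$ values $j>j_0$. Hence
\[
\E[\dist_H(x,y)]\le12c\big(2B+4\alpha\log_B(4n)\big)\,\ell.
\]
Summing along shortest paths of $G$ extends this bound to all pairs, and proves \eqref{eq:upper}.
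\end{proof}

\section{Discussion}\label{sec:discussion}

\noindent\textbf{The right order of growth.}
Let $D(n)$ be the least $D$ such that every conformal string graph on at most $n$ vertices has a random $D$-embedding into planar graphs. We have shown that
\[
\sqrt{\frac{\log n}{\log\log n}}\ \lesssim\ D(n)\ \lesssim\ \frac{\log n}{\log\log n}\,.
\]
Both proofs use about $\log n/\log\log n$ scales. The lower bound forces a loss of order $1/D$ per scale, while the upper bound pays a constant per scale.

\begin{question}
Is $D(n)=(\log n)^{1/2+o(1)}$?
\end{question}

\noindent\textbf{Embeddings into $L^1$.}
Lee also asked whether conformal string metrics embed into $L^1$ with constant distortion \cite[Section 5.3]{Lee17}. For unit weights this follows from Theorem~\ref{thm:unweighted} and \cite{OAI26}. By Theorem~\ref{thm:main}, the weighted case cannot be obtained by composing a random embedding with the planar theorem. The same holds for the conjecture of \cite{GNRS04} on all proper minor-closed families.

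Our examples give no evidence against a positive answer. The space $X_{b,L}$ is the $\ell_1$-product of two tree metrics, so it embeds isometrically into $L^1$. Lee's second question remains open.

\end{document}
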